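\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of frequency locking in forced systems\\ with rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recke, Samoilenko, Tkachenko and Yanchuk determined when the modulation frequency of a stable relative periodic orbit of an $S^1$-equivariant differential equation locks to that of a forcing with high wave frequency. We give a short, self-contained proof of their theorems, in the non-degenerate and the degenerate case, with the same locking regions, smoothness and expansions. All integral manifolds come from one elementary lemma. In it a graph is carried along by the flow, and its derivatives are bounded by a scalar differential inequality in which the frequencies do not occur.
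\end{abstract}

\section{Introduction}

We consider the forced system
\begin{equation}\label{sys}
\dot x=f(x)+\gamma g(x,\beta t,\alpha t),\qquad x\in\R^n,
\end{equation}
with parameters $\alpha>0$, $\beta>0$ and $\gamma\ge0$. The maps $f$ and $g$ are of class $C^l$, $l\ge4$, and $g$ has period $2\pi$ in each of its last two arguments. For a skew-symmetric matrix $A\ne0$ with $e^{2\pi A}=I$ and all $s\in\R$, they satisfy
\begin{equation}\label{sym}
f(e^{As}x)=e^{As}f(x),\qquad g(e^{As}x,\tau,\sigma+s)=e^{As}g(x,\tau,\sigma).
\end{equation}
For $\gamma=0$ the system is assumed to have an exponentially orbitally stable modulated wave $e^{A\alpha_0t}x_0(\beta_0t)$. Here $\alpha_0,\beta_0>0$, the function $x_0$ is $2\pi$-periodic, and $x_0'(\psi)$, $Ax_0(\psi)$ are linearly independent. The wave moves on the invariant two-torus
\[
\mathcal T_2=\{e^{A\varphi}x_0(\psi):\ \psi,\varphi\in\R\}.
\]

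Recke, Samoilenko, Tkachenko and Yanchuk \cite{RSTY} proved that for large $\alpha$ the solutions near $\mathcal T_2$ adopt the modulation frequency $\beta$ if $\beta-\beta_0$ lies in an explicit window. There are two cases.

\emph{Non-degenerate case:} $\gamma$ is small, and the width of the window is proportional to $\gamma$.

\emph{Degenerate case:} the mean of $g$ over its last argument vanishes, $\gamma^2/\alpha$ is small, and the width is proportional to $\gamma^2/\alpha$.

Special systems, motivated by self-pulsating lasers, had been treated in \cite{Schneider,SR,RSTTY}. For a wave frequency $\alpha$ close to $\alpha_0$ see \cite{RP}.

The difficult step is to construct smooth integral manifolds uniformly as $\alpha\to\infty$. It has to be done twice, the second time with a normal contraction that tends to zero. In \cite{RSTY} each construction is a fixed point problem for an integral operator, followed by the fiber contraction theorem. That proof also uses a roughness theorem for exponential stability \cite{Yi} and a triviality theorem for vector bundles, and it refers to \cite{RSTTY} for the contraction and attraction estimates. We know of no later simplification.

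Here both constructions are instances of Lemma~\ref{graph}. We move the zero section with the flow and differentiate the first order equation satisfied by the moving graph. The constant frequency vector disappears under differentiation, so the resulting bounds are uniform. The same lemma gives attraction and uniqueness. It also gives the expansions in the small parameters, once these are regarded as angles at rest. Beyond calculus we use only Floquet's theorem, Gronwall's inequality and the Arzel\`a--Ascoli theorem.

The order of the reductions (averaging, coordinates near $\mathcal T_2$, averaging of the phase equation) is that of \cite{RSTY}, and the Floquet coordinates of doubled period are as in \cite{RSTTY}. Results of the type of Lemma~\ref{graph} are classical \cite{BM,Hale,Fenichel,HPS}; see \cite{NP} for recent work on weakly attracting tori. Transporting a graph is Hadamard's idea \cite{Hadamard}, a priori estimates for the invariance equation go back to Sacker \cite{Sacker}, and passing to limits in classes with Lipschitz derivatives is a standard device \cite{Henry}. Our contribution is a form of these ideas that has a short complete proof and covers every step of the locking problem.

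The theorems are stated in Section~\ref{s:main}. Sections~\ref{s:av} and~\ref{s:loc} bring both cases to one normal form. The perturbed manifold is constructed in Section~\ref{s:man}, and the locked manifolds in Section~\ref{s:lock}. Section~\ref{s:proofs} returns to the original variables.

\section{Main results}\label{s:main}

In the co-rotating frame the variational equation of the wave is
\begin{equation}\label{var}
\beta_0y'=B(\psi)y,\qquad B(\psi)=f'(x_0(\psi))-\alpha_0A.
\end{equation}
It has the periodic solutions $q_1=x_0'$ and $q_2=Ax_0$. As in \cite{RSTY}, the stability assumption means that the Floquet multiplier $1$ is double and that all others lie in the open unit disk. Let $p_1,p_2$ be the periodic solutions of $\beta_0p'=-B^Tp$ with $p_i^Tq_j=\delta_{ij}$, and let $P(\psi)$ be the $2\times n$ matrix with rows $p_1^T,p_2^T$.

We write $\tau=\beta t$ and $\sigma=\alpha t$. For a function $F(x,\tau,\sigma)$, let $\langle F\rangle$ be its mean over $\sigma$, and let $\widetilde F$ be the primitive in $\sigma$ of $F-\langle F\rangle$ that has mean zero. Put
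\[
g_1=\langle g\rangle,\qquad g_2=-\langle\widetilde g_x\,g\rangle,\qquad
G_i(\vartheta)=\frac1{2\pi}\int_0^{2\pi}p_1^T(\tau+\vartheta)\,g_i(x_0(\tau+\vartheta),\tau)\,d\tau .
\]
In the statements about locking, the relevant function $G_i$ is assumed to have only non-degenerate critical points. We denote their number per period by $2N$, the set of critical values by $S_i$, and the minimum and maximum by $G_i^-$ and $G_i^+$.

The norm $|\cdot|$ of a vector, matrix or tensor is the Euclidean one, and $\|F\|_j=\sum_{i\le j}\sup|D^iF|$. The symbol $O_j(\rho)$ stands for a $C^j$ function of the angles (and of the state, where it occurs) with $\|\cdot\|_j\le C\rho$, where $C$ does not depend on $\alpha,\beta,\gamma$ in the stated range. In the theorems all such functions are $2\pi$-periodic in each angle, including $\tau$ and $\sigma$. Thus $O_j(\rho_1+\rho_2)$ means the same as $\rho_1V_1+\rho_2V_2$ with $V_1,V_2$ uniformly bounded in $C^j$, which is the notation of \cite{RSTY}. For smoothness in the parameters see Remark~\ref{par}.

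Manifolds are described by parameterizations. These are $C^1$-close to the unperturbed ones, so they are immersions, and they are embeddings if $\psi,\varphi \bmod 2\pi$ are one-to-one coordinates on $\mathcal T_2$. The following four statements are Theorems 2.1--2.4 of \cite{RSTY}.

\subsection{Non-degenerate case}

\begin{theorem}\label{T1}
{\rm(i)} Given $\beta_1<\beta_2$, there are $\alpha_*,\gamma_*>0$ such that for $\alpha\ge\alpha_*$, $\beta_1\le\beta\le\beta_2$ and $0\le\gamma\le\gamma_*$ system \eqref{sys} has an orbitally asymptotically stable three-dimensional integral manifold $\mathfrak M$, given by
\[
x=e^{A\varphi}x_0(\psi)+\gamma e^{A\varphi}U(\psi,\beta t)+O_{l-2}(\gamma/\alpha),\qquad \psi,\varphi,t\in\R .
\]
The function $U=O_{l-2}(1)$ does not depend on $\alpha$. The motion on $\mathfrak M$ obeys
\[
\binom{\dot\psi}{\dot\varphi}=\binom{\beta_0}{\alpha_0}+\gamma P(\psi)g_1(x_0(\psi),\beta t)+O_{l-2}\Big(\gamma^2+\frac\gamma\alpha\Big).
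\]
{\rm(ii)} Given $\varepsilon>0$, there are $\alpha_1,\gamma_1,\delta>0$ with the following property. Let
\begin{equation}\label{c1}
\alpha\ge\alpha_1,\quad 0<\gamma\le\gamma_1,\quad
\Delta:=\frac{\beta-\beta_0}{\gamma}\in(G_1^-,G_1^+),\quad \dist(\Delta,S_1)\ge\varepsilon .
\end{equation}
Then $G_1(\vartheta)=\Delta$ has $2\tilde N$ roots $\vartheta_j$ per period, $1\le\tilde N\le N$. The manifold $\mathfrak M$ exists and contains two-dimensional integral manifolds $\mathfrak N_1,\dots,\mathfrak N_{2\tilde N}$, parameterized by $\phi,t\in\R$, on which
\[
x=e^{A\phi}x_0(\beta t+\vartheta_j)+O_{l-2}\Big(\gamma+\frac1\alpha\Big),\qquad \dot\phi=\alpha_0+O_{l-2}(\gamma).
\]
Each solution that comes within distance $\delta$ of $\mathcal T_2$ tends to one of the $\mathfrak N_j$ as $t\to+\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Given $\varepsilon,\varepsilon_1>0$, one can choose $\alpha_1,\gamma_1,\delta>0$ so that, under \eqref{c1}, each solution that comes within distance $\delta$ of $\mathcal T_2$ satisfies, for some constant $\vartheta$ and all large $t$,
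\[
\inf_\phi|x(t)-e^{A\phi}x_0(\beta t+\vartheta)|<\varepsilon_1 .
\]
\end{theorem}

\subsection{Degenerate case}

\begin{theorem}\label{T3}
Let $g_1\equiv0$.

{\rm(i)} Given $\beta_1<\beta_2$, there are $\alpha_*,\mu_*>0$ such that for $\alpha\ge\alpha_*$, $\beta_1\le\beta\le\beta_2$ and $\gamma^2/\alpha\le\mu_*$ system \eqref{sys} has an orbitally asymptotically stable three-dimensional integral manifold $\mathfrak M$, on which
\begin{gather*}
x=e^{A\varphi}x_0(\psi)+O_{l-3}\Big(\frac{\gamma+\gamma^2}{\alpha}\Big),\\
\binom{\dot\psi}{\dot\varphi}=\binom{\beta_0}{\alpha_0}+\frac{\gamma^2}\alpha P(\psi)g_2(x_0(\psi),\beta t)+O_{l-3}\Big(\frac{\gamma+\gamma^4}{\alpha^2}\Big).
\end{gather*}
{\rm(ii)} Given $\varepsilon>0$, there are $\alpha_1,c_1,c_2,\delta>0$ with the following property. Let
\begin{equation}\label{c2}
\alpha\ge\alpha_1,\quad \frac{c_1}\alpha\le\gamma\le c_2\sqrt\alpha,\quad
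\Delta:=\frac{\alpha(\beta-\beta_0)}{\gamma^2}\in(G_2^-,G_2^+),\quad \dist(\Delta,S_2)\ge\varepsilon .
\end{equation}
Then $G_2(\vartheta)=\Delta$ has $2\tilde N$ roots $\vartheta_j$ per period, $1\le\tilde N\le N$. The manifold $\mathfrak M$ exists and contains two-dimensional integral manifolds $\mathfrak N_1,\dots,\mathfrak N_{2\tilde N}$, on which
\[
x=e^{A\phi}x_0(\beta t+\vartheta_j)+O_{l-3}\Big(\frac{\gamma^2}\alpha+\frac1{\alpha\gamma}\Big),\qquad
\dot\phi=\alpha_0+O_{l-3}\Big(\frac{\gamma^2}\alpha\Big).
\]
Each solution that comes within distance $\delta$ of $\mathcal T_2$ tends to one of the $\mathfrak N_j$ as $t\to+\infty$.
\end{theorem}

\begin{theorem}\label{T4}
Let $g_1\equiv0$. Given $\varepsilon,\varepsilon_1>0$, one can choose $\alpha_1,c_1,c_2,\delta>0$ so that the conclusion of Theorem~\ref{T2} holds under \eqref{c2}.
\end{theorem}

The expansions in \cite[Theorem 2.3]{RSTY} allow some further remainder terms, which may thus be taken to be zero.

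\section{Averaging}\label{s:av}

From now on $\beta$ lies in a bounded interval. We treat the two cases together by means of the following notation.
\[
\begin{array}{l|cccc}
&\bar g&\mu&\nu&k\\ \hline
\text{non-degenerate}&g_1&\gamma&\gamma/\alpha&l-1\\
\text{degenerate}&g_2&\gamma^2/\alpha&(\gamma+\gamma^4)/\alpha^2&l-2
\end{array}
\]
In both cases $k\ge2$ and $\bar g\in C^{k+1}$. If $\mu$ and $1/\alpha$ are small, then so are $\nu$ and $\gamma/\alpha$. The symmetry of $g$ in \eqref{sym} is inherited by $\widetilde g$, because primitives of mean zero are unique, and hence by $\widetilde g_xg$. Taking means gives $\bar g(e^{As}x,\tau)=e^{As}\bar g(x,\tau)$.

\begin{lemma}\label{av}
For small $\mu$ and $1/\alpha$, a change of variables $x=z+O_k(\gamma/\alpha)$, $2\pi$-periodic in $\tau$ and $\sigma$, transforms \eqref{sys} on a fixed ball containing $\mathcal T_2$ into
\begin{equation}\label{nf}
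\dot z=f(z)+\mu\bar g(z,\tau)+\nu R(z,\tau,\sigma),\qquad R=O_k(1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\dot x=f(x)+F(x,\tau,\sigma)$ with $F=O_j(\rho)$, $1\le j\le l$. By the chain rule, $z=x-\widetilde F(x,\tau,\sigma)/\alpha$ satisfies
\begin{equation}\label{step}
\dot z=f+\langle F\rangle-\alpha^{-1}\big(\beta\widetilde F_\tau+\widetilde F_x(f+F)\big),
\end{equation}
where the right side is evaluated at $x$. For small $\rho/\alpha$ the substitution is invertible, with $x=z+O_j(\rho/\alpha)$. If also $\rho\le1$, then \eqref{step} gives
\begin{equation}\label{step2}
\dot z=f(z)+\langle F\rangle(z,\tau)+O_{j-1}(\rho/\alpha).
\end{equation}
With $F=\gamma g$ and $j=l$ this settles the non-degenerate case.

In the degenerate case $\gamma$ may be large, so we first use \eqref{step} with $F=\gamma g$. It gives $\dot z=f(z)+F_1$ with $F_1=O_{l-1}((\gamma+\gamma^2)/\alpha)$. Since $x=z+\frac\gamma\alpha\widetilde g(x,\tau,\sigma)$, Taylor's formula at $z$ yields
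\[
F_1=\frac\gamma\alpha\big(f'\widetilde g-\beta\widetilde g_\tau-\widetilde g_xf\big)-\frac{\gamma^2}\alpha\widetilde g_xg+O_{l-2}\Big(\frac{\gamma^2+\gamma^3}{\alpha^2}\Big).
\]
The first bracket has mean zero, so $\langle F_1\rangle=\mu g_2+O_{l-2}(\nu)$; note that $\gamma^2,\gamma^3\le\gamma+\gamma^4$. Now \eqref{step2}, with $F=F_1$ and $j=l-1$, gives \eqref{nf}. This second substitution moves points by $O_{l-1}((\gamma+\gamma^2)/\alpha^2)$, which is $O_k(\gamma/\alpha)$.
\end{proof}

\section{Local coordinates}\label{s:loc}

By the real form of Floquet's theorem, the decaying solutions of \eqref{var} are spanned by the columns of $\Phi(\psi)e^{H\psi/\beta_0}$. Here $\Phi$ is a real $4\pi$-periodic $n\times(n-2)$ matrix of class $C^l$, and $H$ is a constant real matrix whose eigenvalues have negative real parts. After a change of basis in $\R^{n-2}$ we have, for some $\lambda_0>0$,
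\begin{equation}\label{floq}
\beta_0\Phi'+\Phi H=B\Phi,\qquad h^THh\le-2\lambda_0|h|^2 .
\end{equation}
The product $P\Phi e^{H\psi/\beta_0}$ is constant and tends to zero, so $P\Phi=0$. Hence the range of $\Phi(\psi)$ is $\ker P(\psi)$, and the first two rows of $(q_1,q_2,\Phi)^{-1}$ form $P$.

Set
\[
z=e^{A\varphi}y,\qquad y=x_0(\psi)+\Phi(\psi)h,\qquad |h|<r .
\]
The Jacobian matrix of $(\psi,\varphi,h)\mapsto z$ is $e^{A\varphi}M$, where $M(\psi,h)=(x_0'+\Phi'h,\ Ay,\ \Phi)$. For small $r$ this map is therefore a local diffeomorphism onto a neighborhood of $\mathcal T_2$. From \eqref{floq} and $\beta_0x_0'+\alpha_0Ax_0=f(x_0)$ we get $M(\beta_0,\alpha_0,Hh)^T=f(x_0)+f'(x_0)\Phi h$. By the equivariance of $f$ and $\bar g$, system \eqref{nf} becomes
\begin{equation}\label{loc}
\begin{pmatrix}\dot\psi-\beta_0\\ \dot\varphi-\alpha_0\\ \dot h-Hh\end{pmatrix}
=M^{-1}\Big[Q+\mu\bar g(y,\tau)+\nu e^{-A\varphi}R(e^{A\varphi}y,\tau,\sigma)\Big],
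\qquad\dot\tau=\beta,\quad\dot\sigma=\alpha,
\end{equation}
where
\begin{equation}\label{Q}
Q=f(y)-f(x_0)-f'(x_0)\Phi h=\int_0^1(1-s)f''(x_0+s\Phi h)[\Phi h,\Phi h]\,ds .
\end{equation}
The bracket in \eqref{loc} and $M^{-1}$ are uniformly bounded in $C^k$. For the moment $\psi$ is an angle modulo $4\pi$.

\section{The perturbed manifold}\label{s:man}

We write $C^{k-1,1}$ for the functions whose derivatives of order less than $k$ are bounded and Lipschitz. For them $\|\cdot\|_k$ is understood with essential suprema.

\begin{lemma}\label{graph}
Let $k\ge2$, $\lambda,r>0$, $\omega\in\R^m$ and $\kappa=\lambda/(2k+2)$. On $\mathcal U=\T^m\times\{h\in\R^d:|h|<r\}$ consider
\[
\dot\theta=\omega+a(\theta,h),\qquad\dot h=b(\theta,h),\qquad a,b\in C^{k-1,1}.
\]
Suppose that, throughout $\mathcal U$ and for all $e\in\R^d$,
\begin{equation}\label{hyp}
e^Tb_he\le-\lambda|e|^2,\qquad |a_\theta|+|a_h|+|b_\theta|\le\kappa,\qquad |b(\theta,0)|<\lambda r .
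\end{equation}
Then there is an invariant graph $h=u(\theta)$, $u\in C^{k-1,1}(\T^m)$, with the following properties.
\begin{enumerate}
\item[\rm(a)] For $1\le j\le k$ we have $\|u\|_j\le C_j\big(\|b(\cdot,0)\|_0+\sum_{i=1}^j\|\partial_\theta^ib\|_0\big)$. The constant $C_j$ depends only on $\lambda,k,m,d$ and a bound for $\|a\|_j+\|b\|_j$, and not on $\omega$.
\item[\rm(b)] A solution starting in $\mathcal U$ stays there for $t\ge0$. Its distance from a suitable solution on the graph is at most $2e^{-\lambda t/2}|h(0)-u(\theta(0))|$.
\item[\rm(c)] A solution that stays in $\mathcal U$ for all $t\le0$ lies on the graph.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Attraction.} By \eqref{hyp}, $\frac d{dt}|h|\le-\lambda|h|+\|b(\cdot,0)\|_0$. So solutions stay in $\mathcal U$, and those starting at $h=0$ satisfy $|h|\le\|b(\cdot,0)\|_0/\lambda$. A graph $h=v(t,\theta)$ in $\mathcal U$ moves with the flow exactly when
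\begin{equation}\label{pde}
\partial_tv+Dv\,\big(\omega+a(\theta,v)\big)=b(\theta,v),\qquad D=\partial_\theta .
\end{equation}
Suppose that this holds and $|Dv|\le1$. Along any solution, the difference $w=h-v(t,\theta)$ satisfies
\[
\dot w=b(\theta,h)-b(\theta,v)-Dv\,\big(a(\theta,h)-a(\theta,v)\big).
\]
Hence $w^T\dot w\le-(\lambda-\kappa)|w|^2$, and
\begin{equation}\label{attr}
|w(t)|\le e^{-\lambda t/2}|w(0)| .
\end{equation}

\emph{Derivative bounds.} Assume first that $a,b\in C^\infty$. Let $v(t,\cdot)$ describe the image of the section $h=0$ at time $t$. This is well defined as long as the map $\Theta_t:\theta(0)\mapsto\theta(t)$, for solutions with $h(0)=0$, is a diffeomorphism. Let $[0,T)$ be the maximal interval on which this is so and $|Dv|\le1$. There $\Lambda=a_\theta+a_hDv$ satisfies $|\Lambda|\le\kappa$.

Differentiate \eqref{pde} $j$ times in $\theta$, $1\le j\le k$. Along the solutions on the graph, $Z=D^jv$ then satisfies
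\begin{equation}\label{jet}
\dot Z=b_hZ-K_jZ+R_j,\qquad Z(0)=0 .
\end{equation}
For $j=1$ we have $K_1Z=Z\Lambda$ and $R_1=b_\theta$. For $j\ge2$, $K_jZ$ is the sum of $Dv\,a_hZ$ and the $j$ terms obtained by inserting $\Lambda$ into one argument of $Z$. The remainder $R_j$ is a polynomial in $Dv,\dots,D^{j-1}v$ with constant term $\partial_\theta^jb$, whose coefficients are derivatives of $a$ and $b$ of order at most $j$. The vector $\omega$ does not occur. Since $|K_jZ|\le(j+1)\kappa|Z|\le\frac\lambda2|Z|$, we get
\begin{equation}\label{max}
\frac d{dt}|Z|\le-\frac\lambda2|Z|+|R_j|,\qquad\text{hence}\qquad \sup|D^jv|\le\frac2\lambda\sup|R_j| .
\end{equation}
Induction on $j$ gives the bounds in (a) for $v(t,\cdot)$, uniformly in $t<T$.

In particular $|Dv|\le2\kappa/\lambda\le1/3$. If $T$ were finite, $D\Theta_T$ would be invertible, because $\partial_tD\Theta_t=\Lambda D\Theta_t$. As a local diffeomorphism of $\T^m$ homotopic to the identity, $\Theta_T$ would be a diffeomorphism, and both conditions defining $T$ would persist beyond $T$. So $T=\infty$.

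\emph{The limit.} Applying \eqref{attr} to the solutions on the graph of $v(t+s,\cdot)$, $s\ge0$, gives $|v(t+s,\cdot)-v(t,\cdot)|\le re^{-\lambda t/2}$. Thus $v(t,\cdot)$ converges uniformly, and in $C^1$ by the bound on $D^2v$. The limit $u$ is a stationary solution of \eqref{pde} that satisfies (a) and $|Du|\le1$.

For $a,b\in C^{k-1,1}$, mollify $a$ and $b$. On a slightly thinner tube this preserves \eqref{hyp} and does not increase the suprema of their derivatives. By the Arzel\`a--Ascoli theorem a subsequence of the resulting graphs converges in $C^1$. Its limit $u$ has the same properties.

\emph{Properties {\rm(b)} and {\rm(c)}.} Use \eqref{attr} with $v=u$. Letting the initial time tend to $-\infty$ gives (c). For (b), put $V(\theta)=\omega+a(\theta,u(\theta))$. This field has Lipschitz constant at most $\kappa$, and $|\dot\theta-V(\theta)|\le\kappa|w|$. Let $\bar\theta$ be the orbit of $V$ that agrees with $\theta$ at a time $t_1$. Gronwall's inequality and $\kappa\le\lambda/6$ give
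\[
|\bar\theta(t)-\theta(t)|\le\int_t^{t_1}e^{\kappa(s-t)}\kappa|w(s)|\,ds\le\tfrac12e^{-\lambda t/2}|w(0)|,\qquad 0\le t\le t_1 .
\]
Let $t_1\to\infty$ along a sequence for which $\bar\theta(0)$ converges. The limit orbit, lifted to the graph, satisfies (b).
\end{proof}

\begin{lemma}\label{man}
There is $r>0$ such that, for small $\mu,\nu\ge0$, system \eqref{loc} on $|h|<r$ has an invariant graph $h=u(\psi,\varphi,\tau,\sigma)$ of class $C^{k-1,1}$ with properties {\rm(b)} and {\rm(c)}, and
\begin{equation}\label{exp}
u=u^0(\psi,\tau)+O_{k-1}(\nu),\qquad u^0=O_{k-1}(\mu).
\end{equation}
The function $u^0$ depends on no parameters other than $\mu$ and $\beta$. On the graph,
\begin{equation}\label{red}
\binom{\dot\psi}{\dot\varphi}=\binom{\beta_0}{\alpha_0}+\mu P(\psi)\bar g(x_0(\psi),\tau)+O_{k-1}(\mu^2+\nu).
\end{equation}
The right side of \eqref{red} is of class $C^{k-1,1}$. It is $2\pi$-periodic in $\psi$, and so are $\Phi u$ and $\Phi u^0$.
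\end{lemma}

\begin{proof}
Keep the function $R$ fixed and replace $\mu,\nu$ in \eqref{loc} by $\mu_0\sin s_1$, $\mu_0\sin s_2$, where $s_1,s_2$ are new angles with $\dot s_1=\dot s_2=0$. Take $\theta=(\psi,\varphi,\tau,\sigma,s_1,s_2)$ and $\omega=(\beta_0,\alpha_0,\beta,\alpha,0,0)$. The term $M^{-1}[\cdots]$ in \eqref{loc} is at most $C\mu_0$ at $h=0$, and its first derivatives are at most $C(r+\mu_0)$. So \eqref{hyp} holds with $\lambda=\lambda_0$ if we fix first $r$ and then $\mu_0$ small enough.

Lemma~\ref{graph} gives a graph with $\|u\|_k\le C$. Hence the derivatives of $u$ of order less than $k$ in $(\psi,\varphi,\tau,\sigma)$ are uniformly Lipschitz in $(s_1,s_2)$. By (c), $u=0$ where $s_1=s_2=0$. Taking $s_1=\arcsin(\mu/\mu_0)$ and $s_2=\arcsin(\nu/\mu_0)$, we obtain \eqref{exp}, with $u^0$ the graph for $\nu=0$. For $\nu=0$ the equations for $\psi,\tau,h$ form a closed system that does not involve $\varphi,\sigma,\alpha$ or $R$. By (c) this system alone determines $u^0$.

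Now insert $h=u=O_{k-1}(\mu+\nu)$ into \eqref{loc}. As $f''\in C^{k-1}$, formula \eqref{Q} gives $Q=O_{k-1}((\mu+\nu)^2)$. The functions $M^{-1}$ and $\bar g(y,\tau)$ differ from their values at $h=0$ by $O_{k-1}(\mu+\nu)$. This proves \eqref{red}.

Finally, $\Phi(\psi+2\pi)=\Phi(\psi)J(\psi)$ with a bounded invertible matrix $J$, since both $\Phi(\psi+2\pi)$ and $\Phi(\psi)$ have range $\ker P(\psi)$. The map $(\psi+2\pi,\varphi,h)\mapsto(\psi,\varphi,J(\psi)h)$ does not change $z$, so it takes solutions to solutions. For small $\mu,\nu$ it takes the graph into $|h|<r$, and therefore, by (c), into the graph. This is the asserted periodicity.
\end{proof}

\section{The system on the manifold}\label{s:lock}

Let $G$ be the function $G_i$ that belongs to $\bar g$, with set of critical values $S$ and extrema $G^\pm$. For $\mu>0$ put
\[
\Delta=\frac{\beta-\beta_0}\mu,\qquad\eta=\mu+\frac\nu\mu .
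\]
Assume that $G^-<\Delta<G^+$ and $\dist(\Delta,S)\ge\varepsilon$. The roots $\vartheta_j$ of $G=\Delta$ are then simple, and $G'$ alternates in sign on them. Each of the $2N$ arcs on which $G$ is monotone contains at most one root. So there are $2\tilde N$ roots, with $1\le\tilde N\le N$. Constants in this section may depend on $\varepsilon$.

\begin{lemma}\label{lock}
If $\eta$ is small enough, then for each root $\vartheta_j$ system \eqref{red} has an invariant torus, parameterized by $(\phi,\tau,\sigma)$, on which
\[
(\psi,\varphi)=(\tau+\vartheta_j,\phi)+O_{k-1}(\eta),\qquad\dot\phi=\alpha_0+O_{k-1}(\mu).
\]
Every solution of \eqref{red} tends to one of these tori.
\end{lemma}

\begin{proof}
Put $\vartheta=\psi-\tau$. The $C^{k+1}$ function $P(\tau+\vartheta)\bar g(x_0(\tau+\vartheta),\tau)$ has the form
\[
\big(G(\vartheta),\widehat G(\vartheta)\big)^T+\partial_\tau W(\vartheta,\tau),
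\]
where the first term is its mean over $\tau$ and $W\in C^{k+1}$ is periodic. For small $\mu$ we have $\beta\ge\beta_0/2$, and $(\xi,\phi)^T=(\vartheta,\varphi)^T-\frac\mu\beta W(\vartheta,\tau)$ is a change of variables $O_{k+1}(\mu)$-close to the identity. Since $\dot\vartheta=O_{k-1}(\mu)$ and $\mu^2+\nu=\mu\eta$, it transforms \eqref{red} into
\begin{equation}\label{slow}
\dot\xi=\mu\big(G(\xi)-\Delta+O_{k-1}(\eta)\big),\qquad
\dot\phi=\alpha_0+\mu\big(\widehat G(\xi)+O_{k-1}(\eta)\big).
\end{equation}
The right sides are still of class $C^{k-1,1}$.

Let $2\lambda>0$ be the minimum of $|G'|$ on the set where $\dist(G,S)\ge\varepsilon/2$. Take $\rho>0$ with $\rho\max|G'|\le\varepsilon/2$, and let $I_j=(\vartheta_j-\rho,\vartheta_j+\rho)$. On $I_j$ we have $|G-\Delta|\le\varepsilon/2$, hence $|G'|\ge2\lambda$. These intervals are disjoint because the signs of $G'$ alternate. Moreover,
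\begin{equation}\label{gap}
|G-\Delta|\ge2\lambda\rho\qquad\text{outside }\textstyle\bigcup_jI_j .
\end{equation}
Indeed, from a point where $|G-\Delta|<2\lambda\rho\le\varepsilon/2$, the function $|G-\Delta|$ decreases in one direction with slope at least $2\lambda$ until it vanishes.

On $I_j$ write $\xi=\vartheta_j+\rho h$, $|h|<1$, and use the time $\pm\mu t$, with the sign opposite to that of $G'(\vartheta_j)$. Then \eqref{slow} has the form of Lemma~\ref{graph}, with $r=1$, $\theta=(\phi,\tau,\sigma)$, $\omega=\pm(\alpha_0,\beta,\alpha)/\mu$ and
\[
a=\pm\big(\widehat G(\vartheta_j+\rho h)+O_{k-1}(\eta),\,0,\,0\big),\qquad
b=\pm\rho^{-1}\big(G(\vartheta_j+\rho h)-\Delta+O_{k-1}(\eta)\big).
\]
We have $b_h\le-2\lambda+C\eta$, $|a_h|\le C\rho$ and $|a_\theta|+|b_\theta|+|b(\theta,0)|\le C\eta/\rho$. So \eqref{hyp} holds if we fix $\rho$ small and then take $\eta$ small, both depending only on $\varepsilon$. We obtain an invariant graph of class $C^{k-1,1}$. By (a), used at order $k-1$, it has the form $\xi=\vartheta_j+O_{k-1}(\eta)$. Undoing the change of variables gives the stated torus.

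It remains to prove convergence. For small $\eta$, by \eqref{gap}, the velocity $\dot\xi$ outside the intervals $I_j$ has the sign of $G-\Delta$ and is bounded away from zero. A solution that is ever outside these intervals therefore enters an $I_j$ with $G'(\vartheta_j)<0$. Once in such an interval, it tends to the corresponding torus by (b). Any other solution stays for all $t\ge0$ in one $I_j$ with $G'(\vartheta_j)>0$. There time was reversed, so by (c) the solution lies on the torus.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\emph{Part {\rm(i)} of Theorems \ref{T1} and \ref{T3}.} Let $\mathfrak M$ be the image of the graph of Lemma~\ref{man} in the variables $(x,t)$. By Lemma~\ref{av} and \eqref{exp} it is given by
\begin{equation}\label{M}
x=e^{A\varphi}\big(x_0(\psi)+\Phi(\psi)u^0(\psi,\beta t)\big)+O_{k-1}(\nu+\gamma/\alpha),
\end{equation}
and the motion on it is \eqref{red}. In the non-degenerate case these are the asserted formulas, with $U=\Phi u^0/\gamma$ (and $U=0$ if $\gamma=0$). In the degenerate case they follow from $u^0=O_{k-1}(\mu)$, $\mu^2\le\nu$ and $\nu\le\gamma/\alpha+\mu$.

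Since $\gamma/\alpha$ is small, there is a fixed $\delta>0$ such that every point within $\delta$ of $\mathcal T_2$ has coordinates with $|h|<r$. For a point near $\mathfrak M$ they can be chosen so that $|h-u|$ is at most a constant times its distance from the section of $\mathfrak M$ at that time. Property (b) now shows that $\mathfrak M$ is orbitally exponentially stable. It also shows that every solution that comes within $\delta$ of $\mathcal T_2$ is asymptotic to a solution on $\mathfrak M$.

\emph{Part {\rm(ii)}.} In the two cases we have, respectively,
\[
\eta=\gamma+\frac1\alpha\le\gamma_1+\frac1{\alpha_1},\qquad
\eta=\frac{2\gamma^2}\alpha+\frac1{\alpha\gamma}\le2c_2^2+\frac1{c_1}.
\]
So the constants in \eqref{c1} and \eqref{c2} can be chosen to make $\eta$ and $1/\alpha$ as small as we wish. Then $\beta\in[\beta_0/2,2\beta_0]$, and part (i) and Lemma~\ref{lock} apply. Let $\mathfrak N_j\subset\mathfrak M$ be the images of the tori of Lemma~\ref{lock}. Each of $\mu$, $\nu$, $\gamma/\alpha$ is at most $\eta$, so \eqref{M} gives
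\begin{equation}\label{N}
x=e^{A\phi}x_0(\beta t+\vartheta_j)+O_{k-1}(\eta),\qquad\dot\phi=\alpha_0+O_{k-1}(\mu)
\end{equation}
on $\mathfrak N_j$, as claimed. A solution that comes within $\delta$ of $\mathcal T_2$ is asymptotic to a solution on $\mathfrak M$, and by Lemma~\ref{lock} that solution tends to some $\mathfrak N_j$.

\emph{Theorems \ref{T2} and \ref{T4}.} For a solution tending to $\mathfrak N_j$, formula \eqref{N} gives
\[
\limsup_{t\to+\infty}\ \inf_\phi|x(t)-e^{A\phi}x_0(\beta t+\vartheta_j)|\le C\eta,
\]
where $C$ depends on $\varepsilon$ but not on the parameters. Choose the constants so that $C\eta<\varepsilon_1$. \qed

\begin{remark}\label{par}
As in \cite[Lemma 5.1]{RSTY}, the uniform bounds refer to derivatives in the angles. For $\gamma>0$ all the functions in the theorems are also of class $C^{k-1}$ jointly in the angles and $(\alpha,\beta,\gamma)$. Indeed, our changes of variables and the roots $\vartheta_j$ depend on the parameters with the smoothness required in Lemma~\ref{graph}. Near a given parameter point, write each parameter as its value there plus $c\sin s$, with a new angle $s$ at rest. We verified \eqref{hyp} with room to spare, so it persists for small $c$ in both applications. Lemma~\ref{graph} then gives graphs of class $C^{k-1,1}$ in the new angles as well.
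\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} N.~N. Bogoliubov and Yu.~A. Mitropolskii, \emph{Asymptotic Methods in the Theory of Non-linear Oscillations}, Gordon and Breach, New York, 1961.

\bibitem{Fenichel} N.~Fenichel, \emph{Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J., 21 (1971), pp.~193--226.

\bibitem{Hadamard} J.~Hadamard, \emph{Sur l'it\'eration et les solutions asymptotiques des \'equations diff\'erentielles}, Bull. Soc. Math. France, 29 (1901), pp.~224--228.

\bibitem{Hale} J.~K. Hale, \emph{Integral manifolds of perturbed differential systems}, Ann. of Math. (2), 73 (1961), pp.~496--531.

\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

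\bibitem{NP} D.~D. Novaes and P.~C.~C.~R. Pereira, \emph{Weakly normally hyperbolic invariant tori: persistence and an averaging principle}, arXiv:2608.00812, 2026.

\bibitem{RP} L.~Recke and D.~Peterhof, \emph{Abstract forced symmetry breaking and forced frequency locking of modulated waves}, J. Differential Equations, 144 (1998), pp.~233--262.

\bibitem{RSTTY} L.~Recke, A.~Samoilenko, A.~Teplinsky, V.~Tkachenko, and S.~Yanchuk, \emph{Frequency locking of modulated waves}, Discrete Contin. Dyn. Syst., 31 (2011), pp.~847--875; arXiv:1006.5518.

\bibitem{RSTY} L.~Recke, A.~Samoilenko, V.~Tkachenko, and S.~Yanchuk, \emph{Frequency locking by external forcing in systems with rotational symmetry}, SIAM J. Appl. Dyn. Syst., 11 (2012), pp.~771--800; arXiv:1108.5990, whose numbering we use.

\bibitem{Sacker} R.~J. Sacker, \emph{A new approach to the perturbation theory of invariant surfaces}, Comm. Pure Appl. Math., 18 (1965), pp.~717--732.

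\bibitem{SR} A.~M. Samoilenko and L.~Recke, \emph{Conditions for synchronization of one oscillation system}, Ukrainian Math. J., 57 (2005), pp.~1089--1119.

\bibitem{Schneider} K.~R. Schneider, \emph{Entrainment of modulation frequency: a case study}, Internat. J. Bifur. Chaos, 15 (2005), pp.~3579--3588.

\bibitem{Yi} Y.~Yi, \emph{Stability of integral manifold and orbital attraction of quasi-periodic motion}, J. Differential Equations, 103 (1993), pp.~278--322.

\end{thebibliography}

\end{document}
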